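# One inequality for the mean-field limit of the regularized Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Golse's mean-field limit theorem for the regularized relativistic Vlasov–Maxwell system. The unknown is the phase-space velocity, taken in a weighted $L^1$ space. One inequality, obtained by one integration by parts, gives global well-posedness of the particle system, global well-posedness of the limit equation, and the Wasserstein stability estimate. The initial datum may be any probability measure. We also establish the stability constant printed in the original theorem for the least admissible Lipschitz constant, which the original argument does not reach.

## 1. The theorem

Let $\chi\in C_c^\infty(\mathbb R^3)$ be even and nonnegative, with integral $1$. Fix $\epsilon>0$ and put
$$
\chi_\epsilon=\epsilon^{-3}\chi(\cdot/\epsilon),\qquad \psi=\chi_\epsilon*\chi_\epsilon,\qquad G(x)=\frac1{4\pi|x|},\qquad v(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}}.
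$$
All convolutions are in $x$. The map $v$ is $1$-Lipschitz and $|v|<1$. Let $Y$ solve $\Box Y=0$ with $Y(0)=0$ and $\partial_tY(0)=\psi$. It is smooth and compactly supported on each $[0,T]\times\mathbb R^3$.

The **regularized Vlasov–Maxwell system** is
$$
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+\operatorname{div}_\xi\big((E+v\times B)f\big)=0,\\
\partial_tE-\operatorname{curl}B=-\psi*j,\quad \partial_tB+\operatorname{curl}E=0,\quad \operatorname{div}E=\psi*\rho,\quad \operatorname{div}B=0,\\
E(0)=-\nabla G*\psi*\rho_0,\qquad B(0)=0,
\end{gathered}\tag{1}
$$
where $\rho=\int f\,d\xi$ and $j=\int vf\,d\xi$. A *solution* is a weakly continuous curve $t\mapsto f_t$ of probability measures on $\mathbb R^6$, with continuous fields, satisfying (1) in the sense of distributions.

For $z=(x,\xi)$, $\zeta=(y,\eta)$ and $0\le s\le t$, define
$$
\begin{aligned}
g&=-G*\nabla\partial_tY,\\
m(t,z,\zeta)&=\big(v(\xi),\ g(t,x-y)\big),\\
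r(t,z,s,\zeta)&=\Big(0,\ -\big[\nabla Y+v(\eta)\partial_tY+v(\xi)\times(v(\eta)\times\nabla Y)\big](t-s,x-y)\Big).
\end{aligned}
$$
The **particle system** for $z_i=(x_i,\xi_i)$, $1\le i\le N$, is
$$
\dot z_i(t)=\frac1N\sum_{l=1}^N\Big[m(t,z_i(t),z_l(0))+\int_0^tr(t,z_i(t),s,z_l(s))\,ds\Big].\tag{2}
$$
These are the kernels and dynamics of [7, §5]. The display in [7, §3] has the misprint $x_i(0)$ for $x_i(t)$ in the argument of $g$.

Since $G\in L^1+L^\infty$, the kernels $m,r$ are smooth and, on bounded time intervals, bounded together with their derivatives. Write $d(z,z')=\min(1,|z-z'|)$. For each $T>0$ there is therefore a constant $L=L(T,\epsilon)$ such that, for $0\le s\le t\le T$ and all values of the other arguments,
$$
\begin{aligned}
&|r(t,z,s,\zeta)-r(t,z',s,\zeta')|+|m(t,z,\zeta_0)-m(t,z',\zeta_0')|\\
&\hspace{3cm}\le L\big(d(z,z')+d(\zeta,\zeta')+d(\zeta_0,\zeta_0')\big).
\end{aligned}\tag{3}
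$$
This is the condition by which $L(T,\epsilon)$ is introduced in [7]. We call any such $L$ *admissible*.

The Monge–Kantorovich–Rubinstein distance is
$$
W(\mu,\mu')=\inf_\pi\int d(z,z')\,\pi(dz\,dz'),
$$
where $\pi$ ranges over the couplings of $\mu$ and $\mu'$. It metrizes weak convergence of probability measures [13, Ch. 7].

**Theorem.**

(a) *For every $N$ and all initial data, (2) has a unique global $C^1$ solution. Its empirical measure $f^N_t=\frac1N\sum_i\delta_{z_i(t)}$ solves (1).*

(b) *For every probability measure $f_0$, (1) has a unique global solution. If $f_0$ has a bounded, compactly supported density, so does every $f_t$.*

(c) *For any two solutions $f,f'$, every $T>0$ and every admissible $L$,*
$$
\sup_{0\le t\le T}W(f_t,f'_t)\le(1+LT)e^{LT^2}\,W(f_0,f'_0).\tag{4}
$$

*In particular, if $f_0^N\to f_0$ weakly, then $f^N_t\to f_t$ weakly, uniformly on bounded time intervals.*

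Golse's Theorem 5.1 in [7] is the case in which $f_0$ has a bounded, compactly supported density and $f'=f^N$.

## 2. Earlier proofs, and what is new

Braun and Hepp [2] and Dobrushin [5] proved the mean-field limit for regular instantaneous forces. Elskens, Kiessling and Ricci [6] treated a scalar wave field, and Golse [7] treated (1). The paper [8], of which I know only the abstract, obtains a similar result by an Eulerian method. Lazarovici [9] treats the harder problem of a cutoff that shrinks with $N$, for typical data and under a density bound.

Golse's proof has four components:

1. a kinetic formulation of the potentials, with the gauge condition proved through an auxiliary Cauchy problem (Proposition 2.1);
2. Rein's existence theorem [11] (Proposition 3.1);
3. a Picard iteration for the characteristic flow in the supremum norm (Proposition 4.1);
4. a separate Dobrushin–Gronwall estimate with memory (Proposition 4.3).

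The general theories for Lipschitz interactions also proceed in several stages. Coghi, Deuschel, Friz and Maurelli [4] solve an ODE with frozen law, and then a second fixed-point problem for measures on path space. Pinasco, Rodriguez Cartabia and Saintier [10] use a similar construction for delays. Chaintron and Diez [3] use a supremum-norm fixed point followed by two Gronwall estimates.

**The simplification.** Here components 2–4 are replaced by the single inequality (7). For equal initial data it says that a map on $L^1$ is a contraction. For two fixed points, two of its terms cancel and the stability estimate remains. Component 1 reduces to a one-line identity. Sections 3 and 4 use only Banach's fixed-point theorem and elementary facts about ODEs and linear wave equations.

Several ingredients are borrowed. Coupling the initial data is Dobrushin's idea. Viewing a particle system as the mean-field equation on a finite probability space is Tanaka's [12]. Exponential weights go back to Bielecki [1], and stability is derived from a contraction with a parameter in [4]. My contribution is the choice of unknown and norm that reduces these steps to (7), together with the verification of the constant discussed next.

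**The constant.** Sections 3 and 4 prove the theorem with $C_0=e^{2LT+LT^2}$ in place of the constant in (4). Since $e^x\le(1+x)e^{x^2/2}$ for $x\ge0$,
$$
C_0\le(1+L'T)e^{L'T^2},\qquad L'=2L+2L^2,
$$
and $L'$ is admissible. So if $L(T,\epsilon)$ in [7] means *some* constant satisfying (3), those two sections already prove Golse's theorem in full.

If it means the *least* such constant, an extra argument is needed, and it is also needed in [7]. In the arXiv version, the proof of Proposition 4.3 omits the dependence of $m$ on $z$, and the proposition fails for general kernels. For example, take dimension one, $r=0$ and $m=L\min(z_+,1)$. The distance between Dirac masses started at $0$ and at a small $\delta>0$ grows by the factor $e^{LT}$. This exceeds $(1+LT)e^{LT^2}$ when $L=10$ and $T=1/10$. Section 5 shows that, for the Maxwell kernels, (4) nevertheless holds for every admissible $L$.

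## 3. The inequality

For a weakly continuous curve $f$ of probability measures, put
$$
b[f](t,z)=\int m(t,z,\zeta)\,f_0(d\zeta)+\int_0^t\!\!\int r(t,z,s,\zeta)\,f_s(d\zeta)\,ds .
$$
Both $b[f]$ and $\nabla_zb[f]$ are bounded and continuous on $[0,T]\times\mathbb R^6$.

**Lemma 1.** *Let $\Omega$ be any probability space and let $a:\Omega\to\mathbb R^6$ be measurable. The problem*
$$
\dot Z_t=b[f](t,Z_t),\qquad f_t=\operatorname{Law}(Z_t),\qquad Z_0=a\tag{5}
$$
*has a solution with $C^1$ paths on $[0,T]$, unique up to a null set. The solutions with data $a,a'$ satisfy*
$$
\mathbb E\sup_{t\le T}d(Z_t,Z'_t)\le C_0\,\mathbb E\,d(a,a').
$$

*Proof.* Let $w(t)=\exp\int_t^T2L(1+s)\,ds$, which decreases from $w(0)=C_0$ to $w(T)=1$. Give the Banach space $L^1([0,T]\times\Omega;\mathbb R^6)$ the equivalent norm
$$
\|V\|=\int_0^Tw(t)\,\mathbb E|V_t|\,dt.
$$
For $V$ in this space, set
$$
Z_t=a+\int_0^tV_s\,ds,\qquad f_t=\operatorname{Law}(Z_t),\qquad (\Phi_aV)_t=b[f](t,Z_t).
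$$
The function $\Phi_aV$ is measurable, bounded and almost surely continuous in $t$. So $\Phi_a$ maps the space to itself, and its fixed points are exactly the velocities of solutions of (5).

Take any two pairs $(a,V)$ and $(a',V')$, and put
$$
H(t)=\mathbb E\,d(a,a')+\int_0^t\mathbb E|V_s-V'_s|\,ds\ \ \ge\ \mathbb E\sup_{s\le t}d(Z_s,Z'_s).
$$
Write the integrals defining $b[f]$ and $b[f']$ as expectations over $\Omega$. By (3), for all $z,z'$,
$$
|b[f](t,z)-b[f'](t,z')|\le L(1+t)\big(d(z,z')+H(t)\big).
$$
Substitute $z=Z_t$ and $z'=Z'_t$, and take expectations:
$$
\mathbb E|(\Phi_aV)_t-(\Phi_{a'}V')_t|\le2L(1+t)H(t)=-\frac{\dot w(t)}{w(t)}H(t).\tag{6}
$$
Multiply by $w$ and integrate by parts. Since $\int_0^Tw\dot H\,dt=\|V-V'\|$, we obtain
$$
\boxed{\ \|\Phi_aV-\Phi_{a'}V'\|+H(T)\ \le\ \|V-V'\|+C_0H(0).\ }\tag{7}
$$

If $a=a'$, then $H(0)=0$ and $H(T)\ge\|V-V'\|/C_0$. Thus $\Phi_a$ is a contraction with ratio $1-1/C_0$, and it has a unique fixed point.

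If $V,V'$ are the fixed points of $\Phi_a,\Phi_{a'}$, the two norms in (7) cancel, leaving $H(T)\le C_0H(0)$. ∎

## 4. Proof of the theorem with the constant $C_0$

**The fields.** Given $f$, define
$$
\phi=\partial_tY(t)*G*\rho_0+\int_0^tY(t-s)*\rho_s\,ds,\qquad A=\int_0^tY(t-s)*j_s\,ds,
$$
and put $E=-\nabla\phi-\partial_tA$ and $B=\operatorname{curl}A$. These fields have the initial values in (1). Differentiating, and using $Y(0)=0$, gives
$$
(v,\ E+v\times B)=b[f],\qquad \Box\phi=\psi*\rho,\qquad\Box A=\psi*j.
$$
The Vlasov equation, with any continuous fields, implies $\partial_t\rho+\operatorname{div}j=0$ by integration in $\xi$. Since $\partial_t^2Y*G=-Y$, it follows that
$$
\partial_t\phi+\operatorname{div}A=-Y(t)*\rho_0-\int_0^t\partial_s\big[Y(t-s)*\rho_s\big]\,ds=0 .
$$
Hence $(E,B)$ is the unique solution of the linear Maxwell problem in (1). Consequently, (1) is equivalent to
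$$
\partial_tf+\operatorname{div}_z\big(b[f]\,f\big)=0.\tag{8}
$$
The scalar formulation in [7] uses the solution of $\Box u=\psi*f$ with zero initial data, namely $u=\int_0^tY(t-s)*f_s\,ds$. Its potentials are the $\phi,A$ above, so it too is equivalent to (8).

**Characteristics.** The laws of a solution of (5) solve (8), by the chain rule.

Conversely, let $f$ solve (8), and let $S_{t,s}$ be the flow of $b[f]$ from time $s$ to time $t$. For $\varphi\in C^1_c(\mathbb R^6)$, the function $(s,z)\mapsto\varphi(S_{t,s}z)$ on $[0,t]\times\mathbb R^6$ is $C^1$, compactly supported, and annihilated by $\partial_s+b[f]\cdot\nabla_z$. Testing (8) with it gives $f_t=(S_{t,0})_\#f_0$. So for *any* random variable $a$ with law $f_0$, the process $Z_t=S_{t,0}(a)$ solves (5) and has laws $f_t$.

**Three choices of $\Omega$ in Lemma 1.**

(a) Take $\Omega=\{1,\dots,N\}$ with the uniform measure and $a(i)=z_i(0)$. Then (5) is exactly (2), and $\operatorname{Law}(Z_t)=f^N_t$.

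(c) Take $\Omega=\mathbb R^6\times\mathbb R^6$ with any coupling $\pi$ of $f_0,f'_0$, and let $a,a'$ be the two projections. Then $(Z_t,Z'_t)$ couples $f_t$ and $f'_t$, so
$$
\sup_{t\le T}W(f_t,f'_t)\le C_0\int d(z,z')\,\pi(dz\,dz').
$$
Take the infimum over $\pi$.

(b) Taking $\Omega=(\mathbb R^6,f_0)$ and $a(z)=z$ gives existence, and (c) gives uniqueness. The field $b[f]$ is bounded. It is also divergence free, because $\operatorname{curl}_\xi v=0$. So if $f_0$ is a bounded, compactly supported density, then so is $f_t=f_0\circ S_{0,t}$.

Finally, the equations at time $t$ involve only times $s\le t$. By uniqueness, the solutions for different $T$ agree on their common interval and define global solutions. ∎

## 5. The printed constant for every admissible $L$

This section serves only to replace $C_0$ by $(1+LT)e^{LT^2}$. The gain comes from two facts: $g$ depends on positions only, and its Lipschitz constant is well below $L$.

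**Lemma 2.** *Every admissible $L$ satisfies $L\ge2$. Moreover, for $t\le T$,*
$$
|g(t,x)-g(t,x')|\le M\min(1,|x-x'|),\qquad M:=\min\Big(L-\frac32,\ \frac L4+\frac38\Big).
$$

*Proof.* Let $\kappa=\psi(0)$. We have $r(0,z,0,\zeta)=(0,-v(\eta)\psi(x-y))$. Apply (3) with $s=t=0$ and $\zeta_0=\zeta_0'$, making three choices:

- $z=z'$, $\zeta=(y,\eta)$, $\zeta'=(y',\eta)$;
- $z=z'$, $\zeta=(x,\eta)$, $\zeta'=(x,-\eta)$;
- $\zeta=\zeta'=(x,\eta)$, $z'=(x',-\xi)$, with $x'-x\notin\operatorname{supp}\psi$.

Letting $|\xi|,|\eta|\to\infty$ gives, respectively,
$$
|\nabla\psi|\le L,\qquad 2\kappa\le L,\qquad \kappa+2\le L.\tag{9}
$$

Since $\chi$ is an even probability density, $0\le\hat\psi=\hat\chi_\epsilon^{\,2}\le1$. The measure $\nu=(2\pi)^{-3}\hat\psi(k)\,dk$ has mass $\kappa$, and
$$
g(t,x)=-\nabla_x\int|k|^{-2}\cos(t|k|)\,e^{ik\cdot x}\,\nu(dk).
$$
Therefore, by (9) and $8/(3\pi^2)<3/8$,
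$$
2|g|\le\int\frac2{|k|}\,d\nu\le\frac\kappa2+\int_{|k|<4}\Big(\frac2{|k|}-\frac12\Big)\frac{dk}{(2\pi)^3}=\frac\kappa2+\frac8{3\pi^2}\le M.
$$

It remains to bound the operator norm of the symmetric matrix $\nabla g$ by $M$. For a unit vector $e$,
$$
|e\cdot(\nabla g)e|\le\lambda:=\int\frac{(k\cdot e)^2}{|k|^2}\,d\nu=-\partial_e^2(G*\psi)(0)=\int\partial_eG\,\partial_e\psi\,dx .
$$
First, $\lambda\le\kappa\le L-2$. Next, the Lipschitz function $U(x)=-x\cdot e/(4\pi\max(|x|,R)^3)$ satisfies
$$
-\partial_eU\le\frac1{4\pi R^3},\qquad \|\partial_eG-U\|_{L^1}=\frac12\int_0^R\Big(1-\frac{s^3}{R^3}\Big)ds=\frac{3R}8 .
$$
Take $R=2/3$. Since $\psi$ is a probability density with $|\nabla\psi|\le L$,
$$
\lambda=\int(\partial_eG-U)\,\partial_e\psi-\int\psi\,\partial_eU\le\frac L4+\frac{27}{32\pi}<\frac L4+\frac38 .\qquad∎
$$

*Proof of (4).* Put $\gamma=(M-1)_+$, so that
$$
\gamma\le L/4,\qquad M+3\gamma=L-\tfrac32 .\tag{10}
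$$
Let $Z=(X,\Xi)$ and $Z'=(X',\Xi')$ solve (5) with data $a,a'$. Set
$$
\Omega_0=\{|a-a'|<1\},\qquad h_t=d(a,a')+\mathbf 1_{\Omega_0}\int_0^t|\dot Z_s-\dot Z'_s|\,ds,\qquad D(t)=\mathbb E\,h_t .
$$
Then $d(Z_t,Z'_t)\le h_t$, and on $\Omega_0$ we also have $|Z_t-Z'_t|\le h_t$.

Write $p=|X_t-X'_t|$ and $q=|\Xi_t-\Xi'_t|$. On $\Omega_0$ we have $p\le h_0+\int_0^th_s\,ds$. By Lemma 2, the kernel $m$ contributes to $|\dot Z_t-\dot Z'_t|$ on $\Omega_0$ at most
$$
\sqrt{q^2+M^2p^2}+MD(0)\le h_t+\gamma p+MD(0).
$$
By (3), the kernel $r$ contributes at most $Lth_t+L\int_0^tD$. Outside $\Omega_0$, $h$ is constant in time. Hence
$$
\dot D\le(M+\gamma)D(0)+(1+Lt)D+(L+\gamma)\int_0^tD .\tag{11}
$$

We check that $\Psi(t)=(1+Lt)e^{Lt^2}$ satisfies the reverse inequality. With $\tau=Lt$, we have $\int_0^t\Psi\le e^{Lt^2}(\tau+\tau^2/2)/L$. Using (10),
$$
e^{-Lt^2}\Big[\dot\Psi-(M+\gamma)-(1+Lt)\Psi-(L+\gamma)\int_0^t\Psi\Big]
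\ge2\gamma+\frac{(\tau-1)^2}2-\frac\gamma L\Big(\tau+\frac{\tau^2}2\Big).
$$
The right side is nonnegative, because $\tau+\tau^2/2\le2(\tau-1)^2+4$, while $\gamma/L\le1/4$ and $L\ge2$.

Subtracting from (11) and integrating, we find that $J=(D-D(0)\Psi)_+$ satisfies $J(t)\le c\int_0^tJ$ on $[0,T]$ for some constant $c$. So $J=0$ by Gronwall's lemma, and
$$
\mathbb E\sup_{t\le T}d(Z_t,Z'_t)\le D(T)\le\Psi(T)\,\mathbb E\,d(a,a').
$$
Using this bound in step (c) of Section 4 proves (4). ∎
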